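\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Global regularity for wave--parabolic systems]{Small data global regularity for 3-D quasilinear wave--parabolic systems under the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasilinear wave equations with several speeds in three dimensions, coupled quadratically to a quasilinear parabolic system. There is no linear coupling, so the waves are undamped. We prove global regularity for small data when the self-interactions of the waves satisfy the null condition. No null, sign or divergence condition is imposed on the coupling. The waves scatter, and the parabolic unknown approaches a self-similar solution of a nonlinear equation whose initial value is determined by the radiation field. For a single wave equation, the null condition is also necessary for our bounds.
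\end{abstract}
\maketitle

\section{Introduction}

Many continuum models couple a field that propagates with a field that diffuses. We consider such a pair, $u(t,x)\in\R^m$ and $\theta(t,x)\in\R^l$, on $\R^+\times\R^3$. Write $\p=(\p_t,\nabla)$, $y=(\p u,\theta)$ and $w=(u,y)$. The equations are
\begin{equation}\label{sys}
\left\{\begin{aligned}
\Box_Iu^I&=F^I:=g^{\alpha\beta}_{IJ}(w)\p_\alpha\p_\beta u^J+h_I^\alpha(w)\cdot\p_\alpha\theta+f_I(w),\qquad 1\le I\le m,\\
\p_t\theta+L(D)\theta&=M(D)G,\qquad G:=\p_j\big(A^{jk}(w)\p_k\theta\big)+q(w,\nabla y),
\end{aligned}\right.
\end{equation}
where $\Box_I=\p_t^2-c_I^2\Delta$ and $c_I>0$. Greek indices run from $0$ to $3$, and repeated indices other than $I$ are summed. We make two standing assumptions.

\smallskip
\noindent\textbf{(H1)} The matrices $L(\xi)$ and $M(\xi)$ are smooth on $\R^3\setminus\{0\}$ and homogeneous of degrees $2$ and $0$. The corresponding multipliers preserve real functions, and for some $\nu>0$,
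\[
\operatorname{Re}\,(L(\xi)z\cdot\bar z)\ge\nu|\xi|^2|z|^2,\qquad z\in\mathbb C^l .
\]

\noindent\textbf{(H2)} The functions $g,h,f,A,q$ are smooth near the origin, $A(0)=0$, and $g^{\alpha\beta}_{IJ}=g^{\beta\alpha}_{IJ}=g^{\alpha\beta}_{JI}$. For every small $u$, the functions $g,h$ vanish at $y=0$, and $f,q$ vanish to second order at $(y,\nabla y)=0$.
\smallskip

Since $M$ may contain the Leray projection, the second equation covers Navier--Stokes equations with anisotropic viscosity as well as nonlinear heat equations.

When $\theta$ is absent, small solutions of \eqref{sys} are global under the null condition. When $u$ is absent, they are global by parabolic decay. The question addressed here is whether this remains true for the coupled system, whatever the coupling may be. To our knowledge it has been answered only for particular models. We show that the answer is yes, and that the coupled problem is critical although the parabolic problem alone is not.

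\subsection{Historical remarks}
John \cite{J} showed that quadratic wave equations in three dimensions can blow up from arbitrarily small data. Christodoulou \cite{C} and Klainerman \cite{K} proved global existence under the null condition. Their theorem was extended to several speeds by Yokoyama \cite{Y} and Sideris--Tu \cite{ST}, and to general couplings with Klein--Gordon fields by Katayama \cite{Kat}.

The classical theory of hyperbolic--parabolic systems is due to Kawashima \cite{Kaw}, Shizuta--Kawashima \cite{SK} and Zheng--Shen \cite{ZS}. It needs a linear coupling that passes the dissipation to the hyperbolic modes, and \eqref{sys} has none. For systems in which some modes remain undamped, we mention the work of Bianchini--Natalini \cite{BN} on nonresonant bilinear sources and that of Xu--Zhou \cite{XZ} on thermoelasticity under a null condition.

The closest results concern the inertial Ericksen--Leslie model without rotational viscosity, which has the form \eqref{sys}. Cai--Wang \cite{CW} proved small data global regularity for isotropic viscosity, and Huang--Jiang--Luo--Zhao \cite{HJLZ} did so for anisotropic viscosity. In that model the whole of $G$ is a divergence, which gives the velocity additional decay. Moreover, the wave equation has no quadratic self-interaction.

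Sources that are not divergences occur in Nakao's problem, where a damped and an undamped semilinear wave equation are coupled by pure powers. Georgiev--Kita \cite{GK1,GK2} recently found its critical curve in three dimensions. They showed that forcing near the light cone controls the diffusive component on the scale $|x|\sim\sqrt t$. The same effect is central here. Their Duhamel estimate allows a small loss of decay, while we need the endpoint rate.

\subsection{The main theorem}
Set $\theta=0$ and $\p\theta=0$ in $F^I$. The quadratic Taylor part of the result is
\[
\mathcal N^I=g^{\alpha\beta\gamma}_{IJJ'}\,\p_\gamma u^{J'}\p_\alpha\p_\beta u^J+f^{\alpha\beta}_{IJJ'}\,\p_\alpha u^J\p_\beta u^{J'} .
\]
We impose on it the usual null condition for several speeds.

\smallskip
\noindent\textbf{(H3)} If $c_I=c_J=c_{J'}$ and $\zeta_0^2=c_I^2(\zeta_1^2+\zeta_2^2+\zeta_3^2)$, then
\[
g^{\alpha\beta\gamma}_{IJJ'}\zeta_\alpha\zeta_\beta\zeta_\gamma=0,\qquad f^{\alpha\beta}_{IJJ'}\zeta_\alpha\zeta_\beta=0 .
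\]

Let $Z$ denote any of the fields $\p_\alpha$, $\Omega_{jk}=x_j\p_k-x_k\p_j$ and $S=t\p_t+x\cdot\nabla$, acting componentwise. A product of $|a|$ of them is written $Z^a$. We put
\begin{gather*}
|\phi|_k:=\sum_{|a|\le k}|Z^a\phi|,\\
[\phi]_t:=\jp t^{1/8}\|\phi(t)\|_{L^2}+\jp t^{2/5}\|\phi(t)\|_{L^{5/2}}+\jp t\|\phi(t)\|_{L^\infty}.
\end{gather*}

\begin{theorem}\label{main}
Assume (H1)--(H3). There are $\ep_0,C>0$ with the following property. If $(u,\p_tu,\theta)(0)$ are Schwartz functions and
\begin{equation}\label{data}
\big\||y|_{18}(0)\big\|_{L^2}+\big\||\theta|_{18}(0)\big\|_{L^{3/2}}\le\ep\le\ep_0,
\end{equation}
then \eqref{sys} has a unique solution with $w\in C^\infty([0,\infty);H^\infty)$. For all $t\ge0$,
\begin{align}
\big\||y|_{13}(t)\big\|_{L^2}+\jp t^{-C\ep}\big\||y|_{18}(t)\big\|_{L^2}&\le C\ep,\label{res1}\\
\jp t\big\||\p u|_{10}(t)\big\|_{L^\infty}+\big[|\theta|_{10}\big]_t&\le C\ep.\label{res2}
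\end{align}
\end{theorem}

The time derivatives in \eqref{data} are computed from the equations. The condition holds for small multiples of any Schwartz data. Indeed, multipliers of degree zero are bounded on $L^{3/2}\cap L^2$, and their commutators with $\Omega$ and $x\cdot\nabla$ are again such multipliers.

To describe the long time behavior, write $x=r\omega$ with $\omega\in\Sp$, and $\zeta_c=(-c,\omega)$. Every finite energy solution of $(\p_t^2-c^2\Delta)\phi=0$ has a radiation field $V\in L^2(\R\times\Sp)$, characterized by
\begin{equation}\label{rad}
\big\|\p\phi(t)-r^{-1}\zeta_cV(r-ct,\omega)\big\|_{L^2(\R^3)}\to0\qquad(t\to\infty);
\end{equation}
see \cite{Fr,DKM}. If $\nabla\phi$ also has finite energy, the radiation field of $\p_j\phi$ is $\omega_j\p_\sigma V(\sigma,\omega)$.

In the quadratic Taylor part of $q$, let $q_1(\p u,\nabla\p u)$ collect the terms containing only $\p u$ and $\nabla\p u$, and let $q_2(\theta)$ collect those containing only undifferentiated $\theta$. Let $K^0(t)$ be the kernel of $e^{-tL(D)}M(D)$.

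\begin{theorem}\label{asym}
For the solution in Theorem \ref{main}, there are free waves $u_+^I$, $\Box_Iu^I_+=0$, such that $\|\p(u-u_+)(t)\|_{H^1}\to0$. Let $V_c$ be the vector whose $I$-th entry is the radiation field of $u_+^I$ if $c_I=c$, and zero otherwise. Summing over the distinct speeds, define
\[
\rho(\omega):=\sum_c\frac1c\int_\R q_1\big(\zeta_c\otimes V_c,\ \omega\otimes\zeta_c\otimes\p_\sigma V_c\big)\,d\sigma .
\]
Then the equation
\begin{equation}\label{ss}
\Theta(t)=K^0(t)*\frac{\rho(x/|x|)}{|x|^2}+\int_0^tK^0(t-s)*q_2(\Theta(s))\,ds
\end{equation}
has a unique solution with $\sup_{t>0}t^{2/5}\|\Theta(t)\|_{L^{5/2}}$ small. It has the form $t^{-1}\Theta(1,x/\sqrt t)$, and
\begin{equation}\label{conv}
\big\|t\,\theta(t,\sqrt t\,\cdot)-\Theta(1,\cdot)\big\|_{L^{5/2}}\to0\qquad(t\to\infty).
\end{equation}
\end{theorem}

The null condition and the quadratic order are both sharp, in the following sense.

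\begin{theorem}\label{sharp}
(i) Let $m=1$ and assume (H1), (H2). If (H3) fails, then the conclusion of Theorem \ref{main} is false, whatever the coupling.

(ii) Let $1<p<2$, and let $u\ne0$ solve $\p_t^2u=\Delta u$ with $C_c^\infty$ data. Then
\[
\p_t\theta-\Delta\theta=|\theta|^p+(\p_tu)^2,\qquad\theta(0)\ge0,
\]
has no global solution that is bounded on every strip $[0,T]\times\R^3$.
\end{theorem}

\begin{remark}
(i) If $K^0(1)*(\rho/|x|^2)\ne0$, then $\Theta\neq0$, and \eqref{conv} shows that $\|\theta(t)\|_{L^\infty}$ decays exactly like $t^{-1}$. This is the case for $\p_t\theta-\Delta\theta=\theta^2+(\p_tu)^2$ with $u\ne0$ a small free wave. The free heat flow decays like $t^{-3/2}$.

(ii) Without the wave, the threshold in Theorem \ref{sharp}(ii) would be the Fujita exponent $5/3$ \cite{Fu}. An arbitrarily small wave raises it to $2$.

(iii) Theorem \ref{sharp}(i) excludes global solutions with the bounds \eqref{res1}--\eqref{res2}. We do not prove finite time blow-up for every coupling.
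\end{remark}

As an application, consider a non-isothermal inertial Ericksen--Leslie system without rotational viscosity; see De Anna--Liu \cite{DL} for the thermodynamics of such models. The velocity $v$, the director $d\in\Sp$ and the temperature $\vartheta$ satisfy
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\dot v+\nabla p=\dv\big(\Sigma-\mu(\vartheta)\nabla d\odot\nabla d\big),\qquad\dv v=0,\\
&\ddot d-\dv(\mu(\vartheta)\nabla d)=\big(\mu(\vartheta)|\nabla d|^2-|\dot d|^2\big)d,\\
&\vartheta\dot\eta=\dv(\kappa(\vartheta,d)\nabla\vartheta)+\Sigma:\nabla v,\qquad\eta=\eta_0(\vartheta)-\tfrac12\mu'(\vartheta)|\nabla d|^2 .
\end{aligned}\right.
\end{equation}
Here the dot is $\p_t+v\cdot\nabla$, $(\nabla d\odot\nabla d)_{jk}=\p_jd\cdot\p_kd$, the stress $\Sigma=\Sigma(\vartheta,d)[\nabla v]$ is linear in $\nabla v$, and all coefficients are smooth.

\begin{corollary}\label{cor}
Suppose that at a constant state $(0,d_*,\vartheta_*)$ with $\vartheta_*>0$ we have $\mu>0$, $\eta_0'>0$, $\kappa$ positive definite, and $\Sigma[z\otimes\xi]:(z\otimes\xi)>0$ for all nonzero $z\perp\xi$. Then Schwartz perturbations of this state that are small in the sense of \eqref{data}, in the variables of Appendix \ref{appEL}, give global smooth solutions of \eqref{EL}.
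\end{corollary}

For temperature-independent $\mu$ and $\Sigma$, this recovers the global existence results of \cite{CW,HJLZ} for Schwartz data.

\subsection{Main ideas}
As in \cite{ST}, we combine a slowly growing high order energy, a bounded low order energy, and the weighted estimate of Klainerman--Sideris \cite{KS}. The parabolic unknown causes three difficulties.

The first is that the source $(\p u)^2$ does not decay in $L^1$. It produces a field $\theta$ of size $t^{-1}$, and at this size $\theta^2$ and $\theta\,\p^2u$ are critical terms. Even a logarithmic loss would break the argument. We use the fact that the wave moves while the diffusive field does not. At time $s$ the source lies essentially in $r\gtrsim s$ and is spread over spheres, on which the heat kernel acts as in one dimension. After a further time $\tau$, its contribution is therefore $O(\tau^{-1/2}(\tau+s^2)^{-1})$. The integral of this bound along $s+\tau=t$ is $O(t^{-1})$.

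The second is that $S$ and $\Omega$ do not commute with $\p_t+L$. In energy estimates the commutators are absorbed by the dissipation of lower order, as in \cite{CW,HJLZ}. In Duhamel's formula they would cost a logarithm. We let the fields act on the kernel instead, and the kernel keeps its bounds.

The third is that $\p_t\theta$ in the wave equation loses a derivative. In \cite{HJLZ} such a term is integrated by parts in time. We use the equivalent device of correcting $\p_tZ^au$ by a multiple of $Z^a\theta$.

\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $\jp s=(1+s^2)^{1/2}$. Implicit constants depend only on the system. We fix $\delta=1/100$. We also fix $c_0>0$ so small that the regions $\{r\le c_0t\}$ and
\[
\mathcal C_I:=\{|r-c_It|\le c_0t\}
\]
are disjoint for $t>0$, except that $\mathcal C_I=\mathcal C_J$ when $c_I=c_J$. Expressions such as $\nabla H$ and $\nabla^2\mathcal J$ stand for constant coefficient combinations of spatial derivatives. We use without comment that $[Z,\p]$ is a combination of the $\p$, that $[Z,\nabla]$ is a combination of the $\nabla$, and that $[Z,\Box_I]$ is a multiple of $\Box_I$.

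\subsection{Outline}
Section 2 collects the tools and states the bootstrap proposition. Section 3 proves the decay estimates, and Section 4 closes the bootstrap. Theorems \ref{asym} and \ref{sharp} are proved in Sections 5 and 6. The appendices treat the local theory and Corollary \ref{cor}.

\section{Preliminaries and the main proposition}

By Proposition \ref{local}, the solution exists on a maximal interval, and all norms used below are finite and continuous there.

\subsection{Some analysis tools}

\begin{lemma}\label{sob}
If $\phi$ is smooth and vanishes at spatial infinity, then
\begin{gather}
\jp r|\phi|\lesssim\big\||\phi|_3\big\|_2,\qquad\int_0^\infty\sup_\omega|\phi(r\omega)|^2r^2dr\lesssim\big\||\phi|_2\big\|_2^2,\label{sob1}\\
\jp r^{1/2}|\phi|\lesssim\|\nabla^2\phi\|_2+\sum_{|b|\le2}\|\nabla\Omega^b\phi\|_2.\label{sob2}
\end{gather}
\end{lemma}
\begin{proof}
Integration from $r$ to infinity gives
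\[
r^2\int_{\Sp}|\phi|^2d\omega\le2\|\phi\|_2\|\nabla\phi\|_2,\qquad r\int_{\Sp}|\phi|^2d\omega\le\|\nabla\phi\|_2^2 .
\]
Now use $H^2(\Sp)\subset L^\infty(\Sp)$. For the pointwise bounds in $r\le1$, use $\|\phi\|_\infty\lesssim\|\nabla\phi\|_{H^1}$.
\end{proof}

\begin{lemma}[\cite{KS,ST}]\label{KS}
For smooth $\phi$ with $\jp r\p^2\phi\in L^2$,
\[
\|\jp{c_It-r}\p^2\phi\|_2\lesssim\sum_{|a|\le1}\|\p Z^a\phi\|_2+\|(t+r)\Box_I\phi\|_2 .
\]
\end{lemma}

The weight $\jp{c_It-\jp r}$ is comparable to $\jp{c_It-r}$ and has bounded derivatives. Hence the embedding $\dot H^1\subset L^6$ gives
\begin{equation}\label{L6}
\|\jp{c_It-r}\p\phi\|_6\lesssim\|\p\phi\|_2+\|\jp{c_It-r}\p^2\phi\|_2 .
\end{equation}

Let $\mathcal K$ be the class of matrix kernels $K(t,x)$ such that $\widehat K(t,\xi)=k(\sqrt t\,\xi)$, where
\[
|\nabla^nk(\xi)|\lesssim_n|\xi|^{-n}e^{-\nu|\xi|^2/2},\qquad n\ge0 .
\]
By (H1), it contains the kernels of $e^{-tL}$ and $e^{-tL}M$. Convolution with $K(t)$ is bounded on $L^2$, uniformly in $t$. A dyadic decomposition in $\xi$ gives
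\begin{equation}\label{ker}
|\nabla^nK(t,x)|\lesssim(\sqrt t+|x|)^{-3-n}.
\end{equation}
In particular, $\|\nabla^nK(t)\|_1\lesssim t^{-n/2}$ for $n\ge1$. For the majorant $\Gamma_t(x):=(\sqrt t+|x|)^{-3}$, Young's inequality gives
\begin{equation}\label{young}
\|\Gamma_t*\phi\|_p\lesssim t^{-\frac32(\frac1{p_1}-\frac1p)}\|\phi\|_{p_1},\qquad1\le p_1<p\le\infty .
\end{equation}

\begin{lemma}\label{duh}
Each $Z^a\theta$ is a finite sum of terms
\[
K(t)*(Z^b\theta)(0)\qquad\text{and}\qquad\mathcal I[K,Z^bG]:=\int_0^tK(t-s)*Z^bG(s)\,ds,
\]
where $|b|\le|a|$ and the kernels $K\in\mathcal K$ depend only on $a$, $L$ and $M$.
\end{lemma}
\begin{proof}
By the commutation relations, we may assume that the translations in $Z^a$ act first. They commute with $\p_t+L$ and $M$, so for them the claim is Duhamel's formula.

For $\lambda>0$ and a rotation $O$, let $\Psi(t,x)=(\lambda t,\lambda Ox)$. A change of variables shows that $\mathcal I[K,G]\circ\Psi=\lambda^4\mathcal I[K\circ\Psi,G\circ\Psi]$. Differentiating at the identity, we obtain
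\[
S\mathcal I[K,G]=\mathcal I[(S+4)K,G]+\mathcal I[K,SG],\qquad\Omega\mathcal I[K,G]=\mathcal I[\Omega K,G]+\mathcal I[K,\Omega G].
\]
The same formulas hold for $K(t)*\phi$, with $3$ in place of $4$ and $x\cdot\nabla\phi$ in place of $SG$. Finally, $S$ and $\Omega$ replace $k$ by $-3k-\frac12\xi\cdot\nabla k$ and $\Omega k$. Thus they preserve $\mathcal K$.
\end{proof}

\subsection{The differentiated system}
Call a smooth function $\Phi(w,\p y)$ \emph{quadratic} if it vanishes to second order at $(y,\p y)=0$ for every small $u$. By (H2), the functions $F$, $q$ and $(A(w)-A(u,0))\nabla\theta$ are quadratic. Put
\[
Y:=|y|_{10},\qquad Y_k:=|y|_k+Y|u|_k .
\]

\begin{lemma}\label{leib}
Suppose that $|w|_{10}$ is small, $10\le k\le18$ and $|a|\le k$. If $\Phi$ is quadratic and $\Phi'$ is its gradient in the variable $\p y$, then
\[
Z^a\Phi=\Phi'\cdot\p Z^ay+O(YY_k),\qquad|\Phi'|+|\p\Phi'|\lesssim Y .
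\]
\end{lemma}
\begin{proof}
The bounds on $\Phi'$ and the case $a=0$ are clear. Write $\Phi=\Phi_{ij}(u,z)z_iz_j$ with $z=(y,\p y)$. Each term of $Z^a\Phi$ is a bounded function times factors $Z^bu$ and $Z^bz$, and at least two factors are of the second kind. The terms containing $Z^a\p y$ add up to $\Phi'\cdot Z^a\p y$.

In any other term, all factors except the one of highest order have $|b|\le9$. If the highest factor is $Z^bz$, the term is $O(Y|y|_k)$. If it is $Z^bu$, the term is $O(Y^2|u|_k)$. Commuting $Z^a$ with $\p$ gives another error $O(Y|y|_k)$.
\end{proof}

Under the same assumptions it follows that
\begin{equation}\label{Zu}
\Box_IZ^au^I=g_{IJ}^{\alpha\beta}\p_\alpha\p_\beta Z^au^J+h^\alpha_I\cdot\p_\alpha Z^a\theta+O(YY_k).
\end{equation}
Writing $q'\cdot\nabla Z^ay=\nabla(q'Z^ay)-(\nabla q')Z^ay$, we also obtain
\begin{equation}\label{ZG}
Z^aG=\nabla\mathcal A+\nabla H+R,\qquad|H|+|R|\lesssim YY_k .
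\end{equation}
Here $\mathcal A$ is a combination of terms
\begin{equation}\label{Aterms}
B\,\nabla Z^{b'}\theta,\qquad B=Z^b[A(u,0)]\ \text{ or }\ B=A(w)-A(u,0),\qquad|b|+|b'|\le|a| .
\end{equation}

\subsection{The main bootstrap proposition}
Define
\[
E_k:=\big\||y|_k\big\|_2,\qquad X_k:=\sum_I\sum_{|a|\le k-1}\|\jp{c_It-r}\p^2Z^au^I\|_2,\qquad W_k:=E_k+X_k .
\]

\begin{proposition}\label{boot}
Assume (H1)--(H3) and \eqref{data} with $\ep$ small, and let $\ep\le\ep_1\le\ep^{2/3}$. If
\begin{equation}\label{BA}
W_{13}(t)+\jp t^{-\delta}W_{18}(t)+\big[|\theta|_{10}\big]_t\le\ep_1\qquad\text{on }[0,T],
\end{equation}
then the left side of \eqref{BA} is at most $C_1\ep$ on $[0,T]$, and $E_{18}(t)\le C_1\ep\jp t^{C_1\ep_1}$. The constant $C_1$ depends only on the system.
\end{proposition}

At $t=0$ the left side of \eqref{BA} is $O(\ep)$, by Lemmas \ref{sob}, \ref{KS}, \ref{leib} and Hardy's inequality. Take $\ep_1=C_0\ep$ with $C_0$ large. Then Proposition \ref{boot}, continuity in time and Proposition \ref{local} give a global solution satisfying \eqref{BA}. Together with Lemma \ref{wave} below, this proves Theorem \ref{main}.

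Throughout Sections 3 and 4 we assume the hypotheses of Proposition \ref{boot}.

\section{Decay of the wave field and the parabolic field}

\subsection{Decay of $u$}

\begin{lemma}\label{wave}
Let $k\le14$ and $U=|\p u|_k$. Each of the following quantities is bounded by $CW_{k+3}(t)$:
\begin{gather}
\jp r\,U,\qquad\jp r^{1/2}|u|_{k+1},\qquad\jp r^{1/2}\jp{c_It-r}|\p u^I|_k,\label{w1}\\
\jp t^{1-2/p}\|U\|_p\ \ (2\le p\le\infty),\qquad\jp t\|U\|_{L^6(r\le c_0t)},\qquad\jp t^{1/3}\big\||u|_k\big\|_\infty .\label{w2}
\end{gather}
\end{lemma}
\begin{proof}
The first two bounds follow from Lemma \ref{sob}. For the third, apply \eqref{sob2} to $\jp{c_It-\jp r}\p Z^au^I$. The first and third bounds give $\|U\|_\infty\lesssim\jp t^{-1}W_{k+3}$, which we interpolate with the $L^2$ bound. The $L^6$ bound follows from \eqref{L6}. For the last one, use $\|\phi\|_\infty\lesssim\|\phi\|_6^{2/3}\|\nabla\phi\|_\infty^{1/3}$.
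\end{proof}

In particular $|w|_{10}\lesssim\ep_1$, so Lemma \ref{leib} applies. From \eqref{BA}, \eqref{sob1}, \eqref{w2} and Hardy's inequality we get
\begin{equation}\label{Y}
Y\lesssim\ep_1\jp{t+r}^{-1},\qquad\|Y_k\|_2\lesssim E_k\quad(10\le k\le18).
\end{equation}

\subsection{Decay of $\theta$}
The next lemma is the main estimate of the paper.

\begin{lemma}\label{key}
Let $P,Q\ge0$ satisfy, for $0\le s\le t$,
\[
\int_0^\infty\sup_\omega P(s,r\omega)^2r^2dr\le1,\qquad\|P(s)\|_{L^6(r\le c_0s)}+\|P(s)\|_\infty\le\jp s^{-1},\qquad[Q]_s\le1 .
\]
If $|R|\le P^2+Q^2$ and $K\in\mathcal K$, then
\[
\big[\mathcal I[K,R]\big]_t+\big[\mathcal I[\nabla K,R]\big]_t\lesssim1 .
\]
\end{lemma}
\begin{proof}
Put $\tau=t-s$.

\emph{Step 1: The range $\tau\le1$.} We have $\|R(s)\|_{L^2\cap L^\infty}\lesssim\jp s^{-1}$. For $p\ge2$, convolution with $K(\tau)$ maps $L^2$ to $L^p$ with norm $O(\tau^{-3/4})$, and $\|\nabla K(\tau)\|_1\lesssim\tau^{-1/2}$. So this range contributes $O(\jp t^{-1})$ in each $L^p$.

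For $\tau\ge1$ we have $|K(\tau)|+\sqrt\tau|\nabla K(\tau)|\lesssim\Gamma_\tau$. It remains to estimate $\Gamma_\tau*P^2$ and $\Gamma_\tau*Q^2$.

\emph{Step 2: The contribution of $P^2$.} The intersection of any sphere with a ball of radius $d$ has area $O(d^2)$. Summing over $d=2^j\sqrt\tau$, $j\ge0$, we find
\[
\int_{|z|=\varrho}\Gamma_\tau(x-z)\,dS(z)\lesssim\tau^{-1/2},
\]
uniformly in $x$ and $\varrho$. Hence
\[
\int_{|z|\ge c_0s}\Gamma_\tau(x-z)P^2\,dz\lesssim\tau^{-1/2}\int_{c_0s}^\infty\sup_\omega P(s,\varrho\omega)^2\,d\varrho\lesssim\tau^{-1/2}s^{-2}.
\]
The region $|z|\le c_0s$ satisfies the same bound, because $\|\Gamma_\tau\|_{3/2}\lesssim\tau^{-1/2}$ and $P^2$ has $L^3$ norm at most $s^{-2}$ there. Since $\|P^2\|_1\lesssim1$, we also have the bound $\tau^{-3/2}$ in $L^\infty$ from \eqref{young}. Altogether,
\[
\|\Gamma_\tau*P^2\|_\infty\lesssim\tau^{-1/2}(\tau+s^2)^{-1},\qquad\|\Gamma_\tau*P^2\|_{9/8}\lesssim\tau^{-1/6}.
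\]
Interpolation gives
\begin{equation}\label{PP}
\|\Gamma_\tau*P^2\|_{5/2}\lesssim\tau^{-7/20}(\tau+s^2)^{-11/20}
\end{equation}
and $\|\Gamma_\tau*P^2\|_2\lesssim\tau^{-5/16}s^{-7/8}$.

On $s\le t/2$, the substitution $s=\sqrt t\,s'$ shows that the $L^\infty$ and $L^{5/2}$ bounds integrate to $O(t^{-1})$ and $O(t^{-2/5})$. On $s\ge t/2$ they integrate to $O(t^{-3/2})$ and $O(t^{-9/20})$. The $L^2$ bound integrates to $O(t^{-3/16})$.

\emph{Step 3: The contribution of $Q^2$.} We have $\|Q^2\|_{5/4}\le\jp s^{-4/5}$ and $\|Q^2\|_{5/2}\le\jp s^{-7/5}$. By \eqref{young},
\begin{gather}
\|\Gamma_\tau*Q^2\|_{5/2}\lesssim\tau^{-3/5}s^{-4/5},\label{QQ}\\
\|\Gamma_\tau*Q^2\|_2\lesssim\tau^{-9/20}s^{-4/5},\qquad\|\Gamma_\tau*Q^2\|_\infty\lesssim\min\{\tau^{-6/5}s^{-4/5},\ \tau^{-3/5}s^{-7/5}\}.\notag
\end{gather}
These integrate to $O(t^{-2/5})$, $O(t^{-1/4})$ and $O(t^{-1})$, respectively.
\end{proof}

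\begin{proposition}\label{decay}
On $[0,T]$ we have $\big[|\theta|_{10}\big]_t\lesssim\ep$ and $\big[|\theta|_{14}\big]_t\lesssim\ep\jp t^\delta$.
\end{proposition}
\begin{proof}
Let $(k,\Lambda)$ be $(10,1)$ or $(14,\jp t^\delta)$. In both cases $W_{k+3}\le\ep_1\Lambda$. Set
\[
\beta:=\ep_1+\sup_{t\le T}\Lambda(t)^{-1}\big[|\theta|_k\big]_t<\infty .
\]
We estimate the terms in Lemma \ref{duh} for $|a|\le k$. The data terms have norm $[\,\cdot\,]_t\lesssim\ep$. This follows from \eqref{young} with $p_1=3/2$ when $t\ge1$, and from the boundedness of $K(t)*$ on $H^2$ when $t\le1$.

By \eqref{w2}, $|u|_k\lesssim\ep_1\Lambda\jp t^{-1/3}\lesssim1$, so $Y_k\lesssim|y|_k$. In \eqref{Aterms} we write
\[
B\nabla Z^{b'}\theta=\nabla(BZ^{b'}\theta)-(\nabla B)Z^{b'}\theta .
\]
The last term is $O(Y|y|_k)$. Thus \eqref{ZG} becomes
\[
Z^aG=\nabla^2\mathcal J+\nabla H+R,\qquad|H|+|R|\lesssim Y|y|_k,
\]
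where $\mathcal J$ is a combination of the products $BZ^{b'}\theta$.

\emph{Step 1: The terms $H$ and $R$.} For a large constant $C$, the functions
\[
P=\frac{|\p u|_{10}+\Lambda^{-1}|\p u|_k}{C\ep_1},\qquad Q=\frac{|\theta|_{10}}{2\ep_1}+\frac{|\theta|_k}{2\beta\Lambda}
\]
satisfy the hypotheses of Lemma \ref{key}, by \eqref{sob1} and \eqref{w2}. Moreover, $Y|y|_k\lesssim\ep_1\beta\Lambda(P^2+Q^2)$. Since $\Lambda$ is nondecreasing, these terms contribute $O(\ep_1\beta\Lambda(t))$.

\emph{Step 2: The term $\mathcal J$.} We have $|\mathcal J|\lesssim|w|_{10}|\theta|_k+|u|_k|\theta|_{10}$. Derivatives of $\mathcal J$ of order at most four satisfy the same bound with $k=18$. Using $L^6\times L^3$ for the product $|u|_{18}|\theta|_{10}$, we obtain
\[
[\mathcal J]_s\lesssim\ep_1\beta\Lambda\jp s^{-1/3},\qquad\|\mathcal J(s)\|_{H^4}\lesssim\ep_1^2\jp s^\delta .
\]
For $t-s\le\jp t^{-2}$ we use $\|K(t-s)*\nabla^2\mathcal J\|_{H^2}\lesssim\|\mathcal J\|_{H^4}$. This range contributes $O(\ep_1^2\jp t^{\delta-2})$ in $L^2\cap L^\infty$.

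Elsewhere we use $\|\nabla^2K(\tau)\|_1\lesssim\tau^{-1}$. For $\gamma\in\{\frac18,\frac25,1\}$, splitting at $s=t/2$ gives
\begin{equation}\label{Jint}
\int_{0\le s\le t-\jp t^{-2}}\frac{\jp s^{-\frac13-\gamma}}{t-s}\,ds\lesssim\jp t^{-1}+\jp t^{-\frac13-\gamma}\log(2+t)\lesssim\jp t^{-\gamma}.
\end{equation}
So $\mathcal J$ also contributes $O(\ep_1\beta\Lambda(t))$.

We have shown that $\beta-\ep_1\lesssim\ep+\ep_1\beta$. Hence $\beta-\ep_1\lesssim\ep+\ep_1^2\lesssim\ep$, as claimed.
\end{proof}

\section{Energy estimates}

\subsection{The bound on the highest energy}
Put $\mathcal D:=\big\||\nabla\theta|_{18}\big\|_2$.

\begin{proposition}\label{top}
On $[0,T]$ we have $E_{18}(t)^2+\int_0^t\mathcal D^2\,ds\lesssim\ep^2\jp t^{C\ep_1}$.
\end{proposition}
\begin{proof}
Write $E=E_{18}$, and let $|a|\le18$.

\emph{Step 1: The parabolic equation.} The commutator of $S$ or $\Omega$ with a homogeneous multiplier is a homogeneous multiplier of the same degree, and $\p_tS=(S+1)\p_t$. By induction,
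\[
(\p_t+L)Z^a\theta=\sum_{|b|<|a|}L_{ab}(D)Z^b\theta+\sum_{|b|\le|a|}M_{ab}(D)Z^bG,
\]
where $L_{ab}$ and $M_{ab}$ have degrees $2$ and $0$. In \eqref{ZG} we have $\|H\|_2+\|R\|_2\lesssim\ep_1\jp t^{-1}E$ by \eqref{Y}. Interpolation in \eqref{BA} gives $\||\theta|_{10}\|_3\lesssim\ep_1\jp t^{-1/2}$, so
\[
\|\mathcal A\|_2\lesssim\big\||w|_{10}\big\|_\infty\mathcal D+\big\||u|_{18}\big\|_6\big\||\theta|_{10}\big\|_3\lesssim\ep_1\mathcal D+\ep_1\jp t^{-1/2}E .
\]
Pairing the equation with $Z^a\theta$ and using (H1), we get
\[
\frac d{dt}\|Z^a\theta\|_2^2+\nu\|\nabla Z^a\theta\|_2^2\le C\sum_{|b|<|a|}\|\nabla Z^b\theta\|_2^2+C\ep_1\big(\mathcal D^2+\jp t^{-1}E^2\big).
\]
Multiply by $\lambda^{|a|}$ and sum over $a$. For a small fixed $\lambda>0$, the first term on the right is absorbed.

\emph{Step 2: The wave equations.} Let $\phi=Z^au$, and define
\[
\mathsf m=1-g^{00},\qquad\mathsf g^{jk}=\operatorname{diag}(c_I^2)\delta^{jk}+g^{jk},\qquad\psi=\p_t\phi-\mathsf m^{-1}h^0Z^a\theta .
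\]
The coefficients $g,h$ and their first derivatives are $O(Y)$. In terms of $\psi$, the term $h^0\p_tZ^a\theta$ in \eqref{Zu} cancels, and we obtain
\begin{align*}
\mathsf m\,\p_t\psi-2g^{0j}\p_j\psi-\mathsf g^{jk}\p_j\p_k\phi&=O\big(Y(Y_{18}+|\nabla Z^a\theta|)\big),\\
\p_t\p_j\phi-\p_j\psi&=O\big(Y(Y_{18}+|\nabla Z^a\theta|)\big).
\end{align*}
Pair these equations with $\psi$ and $\mathsf g^{jk}\p_k\phi$. By the symmetry of $g$ and by \eqref{Y}, the energy
\[
e_a=\int\psi\cdot\mathsf m\psi+\p_j\phi\cdot\mathsf g^{jk}\p_k\phi\,dx
\]
satisfies $e_a'\lesssim\ep_1\jp t^{-1}E(E+\mathcal D)$.

\emph{Step 3: Conclusion.} The sum $\mathcal E=\sum_a(e_a+\lambda^{|a|}\|Z^a\theta\|_2^2)$ is comparable to $E^2$. For small $\ep_1$, the two steps give
\[
\mathcal E'+C^{-1}\mathcal D^2\le C\ep_1\jp t^{-1}\mathcal E .
\]
Gronwall's lemma finishes the proof.
\end{proof}

\subsection{The bound on the lower energy}

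\begin{lemma}\label{null}
For $1\le t\le T$, $|a|\le13$ and any function $\phi$,
\[
\Big|\int\Box_IZ^au^I\,\p_t\phi\,dx\Big|\lesssim\ep_1^2\,t^{-6/5+2\delta}\big(\|\p\phi\|_2+\|\jp{c_It-r}\p^2\phi\|_2\big).
\]
\end{lemma}
\begin{proof}
It suffices to prove this with $Z^aF^I$ in place of $\Box_IZ^au^I$. Put $U=|\p u|_{14}$. We use Lemma \ref{wave} with $W_{17}\lesssim\ep_1t^\delta$. Except in Case 4, we bound the source in $L^2$.

\emph{Case 1: Terms outside $\mathcal N^I$.} By Taylor's formula and (H2),
\[
|Z^a(F^I-\mathcal N^I)|\lesssim|\theta|_{14}\big(U+|\theta|_{14}\big)+|w|_{14}U^2 .
\]
By Proposition \ref{decay}, the $L^2$ norm of the first term is at most
\[
\big\||\theta|_{14}\big\|_{5/2}\,\big\|U+|\theta|_{14}\big\|_{10}\lesssim\ep_1^2\,t^{-2/5-4/5+2\delta}.
\]
The norm of the second is $O(\ep_1^3t^{-4/3+3\delta})$.

The function $Z^a\mathcal N^I$ is a sum of bilinear forms of the same type as $\mathcal N^I$, evaluated on $Z^bu^J$ and $Z^{b'}u^{J'}$ with $|b|+|b'|\le13$. These forms still satisfy (H3), because rotations and dilations preserve the cones. We treat them in the remaining cases.

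\emph{Case 2: The region $r\le c_0t$.} Here
\[
\|U^2\|_{L^2(r\le c_0t)}\le\|U\|_{L^6(r\le c_0t)}^{3/2}\|U\|_2^{1/2}\lesssim\ep_1^2t^{-3/2+2\delta}.
\]

\emph{Case 3: The region $r\ge c_0t$, outside $\mathcal C_J\cap\mathcal C_{J'}$.} By \eqref{w1}, at each point one of the two factors is $O(\ep_1t^{-3/2+\delta})$. The other is bounded by $U$, so we get the bound of Case 2.

\emph{Case 4: The region $\mathcal C_J$, with $c_J=c_{J'}\ne c_I$.} Here $\jp{c_It-r}\gtrsim t$. The integral is bounded by
\[
t^{-1}\|U\|_{12/5}^2\|\jp{c_It-r}\p\phi\|_6\lesssim\ep_1^2t^{-4/3+2\delta}\|\jp{c_It-r}\p\phi\|_6,
\]
and \eqref{L6} applies.

\emph{Case 5: The region $\mathcal C_I$, with $c_I=c_J=c_{J'}=c$.} We have $t(\p_t+c\p_r)=S+(ct-r)\p_r$ and $|\nabla\chi-\omega\p_r\chi|\lesssim r^{-1}|\Omega\chi|$. For $\chi=Z^bu^J$ or $Z^bu^{J'}$ with $|b|\le14$, it follows from \eqref{w1} that
\begin{equation}\label{good}
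|\p\chi-\zeta_c\p_r\chi|\lesssim t^{-1}\big(|\chi|_1+\jp{ct-r}|\p\chi|\big)\lesssim t^{-3/2}W_{|b|+3}.
\end{equation}
Applying this to first derivatives, we also get
\[
\p^2\chi=(\zeta_c\otimes\zeta_c)\p_r^2\chi+O(\ep_1t^{-3/2+\delta}),\qquad|b|\le13 .
\]
By (H3), the leading parts cancel in the bilinear forms. What remains is $O(\ep_1t^{-3/2+\delta}U)$, as in Case 3.
\end{proof}

\subsection{Proof of Proposition \ref{boot}}
Take $\phi=Z^au^I$ in Lemma \ref{null}. For $t\ge1$ and $|a|\le13$,
\[
\Big|\frac d{dt}\int|\p_tZ^au^I|^2+c_I^2|\nabla Z^au^I|^2\,dx\Big|\lesssim\ep_1^3\,t^{-6/5+3\delta}.
\]
The right side is integrable, and $\ep_1^3\le\ep^2$. Proposition \ref{top} covers $t\le1$, and Proposition \ref{decay} gives $\||\theta|_{13}\|_2\lesssim\ep$. Hence $E_{13}\lesssim\ep$.

For $k\in\{13,18\}$ and $|a|\le k-1$, \eqref{Zu} gives $|\Box_IZ^au^I|\lesssim YY_k$. By Lemma \ref{KS} and \eqref{Y},
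\begin{equation}\label{XE}
X_k\lesssim E_k+\|(t+r)Y\|_\infty\|Y_k\|_2\lesssim E_k .
\end{equation}
Together with Propositions \ref{decay} and \ref{top}, this proves Proposition \ref{boot}, and therefore Theorem \ref{main}. \qed

\section{The asymptotic profile}

We now prove Theorem \ref{asym}. All the estimates above hold for all times, with $\ep_1=C_0\ep$.

\emph{Step 1: Scattering of $u$.} For $s\ge1$, let $u_s$ be the free wave with the same Cauchy data as $u$ at time $s$. Each $Zu_s$ is also free. By Lemma \ref{KS} and conservation of energy,
\[
\|\p u_s^I(t)\|_2+\|\jp{c_It-r}\p^2u_s^I(t)\|_2\lesssim\sum_{|a|\le1}\|\p Z^au_s(s)\|_2\lesssim E_1(s)+s\|F(s)\|_2\lesssim\ep .
\]
The energy identity and Lemma \ref{null}, with $a=0$ and $\phi=u^I-u^I_s$, now give
\[
\|\p(u-u_s)(t)\|_2^2\lesssim\ep^3s^{-1/5+2\delta},\qquad t\ge s .
\]
Thus $u_s$ is Cauchy in the energy norm as $s\to\infty$, and its limit $u_+$ satisfies $\|\p(u-u_+)(t)\|_2\to0$. Since $\p u$ and $\p u_s$ are bounded in $H^{13}$, interpolation gives convergence in $H^1$.

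\emph{Step 2: The contribution of $q_1$.} Let $t=\lambda^2$. The scaling of $K^0$ gives
\begin{gather*}
\lambda^2\mathcal I[K^0,q_1](\lambda^2,\lambda x)=\int_0^\lambda\Xi_\lambda(s',x)\,ds',\\
\Xi_\lambda(s',x):=\int K^0\Big(1-\frac{s'}\lambda,\ x-\frac z\lambda\Big)q_1(\lambda s',z)\,dz .
\end{gather*}
By the proof of Lemma \ref{key}, the range $s'\ge\lambda/2$ contributes $O(t^{-1/20})$ in $L^{5/2}$. For $s'\le\lambda/2$, \eqref{PP} gives the integrable bound
\[
\|\Xi_\lambda(s')\|_{5/2}\lesssim\ep^2\jp{s'}^{-11/10}.
\]

Let $n_c(\sigma,\omega)\in L^1(\R\times\Sp)$ be the integrand in the definition of $\rho$. By Step 1 and \eqref{rad},
\[
\Big\|q_1(s)-r^{-2}\sum_cn_c(r-cs,\omega)\Big\|_1\to0\qquad(s\to\infty).
\]
Products of waves with different speeds disappear in this limit, since their profiles move apart. The map $(\tau,z)\mapsto K^0(\tau,\cdot-z)$ is bounded and continuous from $[\frac12,1]\times\R^3$ to $L^{5/2}$. Hence, for each fixed $s'>0$,
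\[
\Xi_\lambda(s',x)\to\sum_c\iint K^0(1,x-cs'\omega)\,n_c(\sigma,\omega)\,d\sigma\,d\omega\qquad\text{in }L^{5/2}.
\]
Integrate in $s'$ by dominated convergence, and substitute $z=cs'\omega$. This yields
\begin{equation}\label{wake}
\big\|\mathcal I[K^0,q_1](t)-K^0(t)*(\rho/|x|^2)\big\|_{5/2}=o(t^{-2/5}),
\end{equation}
and also $\|K^0(t)*(\rho/|x|^2)\|_{5/2}\lesssim\ep^2t^{-2/5}$ for all $t>0$.

\emph{Step 3: The negligible terms.} Call a source $R$ negligible if $\|\mathcal I[K^0,R](t)\|_{5/2}=o(t^{-2/5})$. We claim that $G-q_1-q_2$ is negligible. With $P=|\p u|_{10}/(C\ep)$ and $Q=|\theta|_{10}/(C\ep)$, Taylor's formula gives
\[
G-q_1-q_2=\nabla^2(A(w)\theta)+\nabla H+O\big(PQ+\jp s^{-1/3}(P^2+Q^2)+Q|\nabla\theta|\big),
\]
where $|H|\lesssim P^2+Q^2$. The first term is negligible by Step 2 of the proof of Proposition \ref{decay}, in particular by the first inequality in \eqref{Jint}. For the others, the range $t-s\le1$ contributes $O(t^{-1})$, so assume $\tau=t-s\ge1$.

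For $\nabla H$, the bounds \eqref{PP} and \eqref{QQ} gain a factor $\tau^{-1/2}$. They then integrate to $O(t^{-4/5})$.

Next, \eqref{PP} integrates to $O(t^{-17/40})$ over $s\notin[t^{1/4},t^{3/4}]$, and \eqref{QQ} integrates to $O(t^{-9/20})$ over $s\le t^{3/4}$. It follows that $\jp s^{-1/3}(P^2+Q^2)$ is negligible. For $PQ$, use $PQ\le\chi P^2+\chi^{-1}Q^2$, with $\chi=t^{-\delta}$ for $s\le t^{3/4}$ and $\chi=t^\delta$ for $s>t^{3/4}$. The result is $O(t^{-2/5-\delta})$.

Finally, $\|Q\nabla\theta\|_{5/4}\le\|Q\|_{10/3}\mathcal D\lesssim\jp s^{-11/20}\mathcal D$. By Cauchy--Schwarz and Proposition \ref{top},
\[
\int_0^{t-1}(t-s)^{-3/5}\jp s^{-11/20}\mathcal D(s)\,ds\lesssim t^{-11/20+\delta}.
\]
This proves the claim.

\emph{Step 4: The self-similar limit.} This step is the classical argument for small self-similar solutions; see \cite{CaW}. By \eqref{young},
\[
\|K^0(t-s)*(\phi\psi)\|_{5/2}\lesssim(t-s)^{-3/5}\|\phi\|_{5/2}\|\psi\|_{5/2}.
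\]
So the right side of \eqref{ss} is a contraction on a small ball for the norm $\sup_{t>0}t^{2/5}\|\cdot\|_{5/2}$. The equation and the norm are invariant under $\Theta\mapsto\lambda^2\Theta(\lambda^2t,\lambda x)$. Hence the fixed point is self-similar.

The function $\Upsilon(t)=t^{2/5}\|\theta(t)-\Theta(t)\|_{5/2}$ is bounded. Since $\theta(0)\in L^1$, we have $\|e^{-tL}\theta(0)\|_{5/2}=O(t^{-9/10})$. With \eqref{wake} and Step 3, this gives
\[
\Upsilon(t)\le o(1)+C\ep\int_0^1(1-z)^{-3/5}z^{-4/5}\,\Upsilon(zt)\,dz .
\]
Therefore $\limsup\Upsilon\le C\ep\limsup\Upsilon$, and $\Upsilon(t)\to0$. This is \eqref{conv}. \qed

\section{Sharpness of the assumptions}

\subsection{Proof of Theorem \ref{sharp}(i)}
We use the Riccati argument of John and H\"ormander \cite{H}. After rescaling time, the speed is $1$. Let $\mathsf g(\omega)$ and $\mathsf f(\omega)$ be the two expressions in (H3) at $\zeta=(-1,\omega)$. Fix $\omega$ at which they are not both zero.

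Suppose that the conclusion of Theorem \ref{main} holds. Take $\chi\in C_c^\infty(\R)$ and $\theta(0)=0$. For $u$, take the Cauchy data of the free wave $\ep r^{-1}(\chi(r-t)-\chi(-r-t))$. The bounds \eqref{res1}--\eqref{res2} imply \eqref{Y} and \eqref{XE}, so $W_{13}\lesssim\ep$. Thus Lemma \ref{wave} and \eqref{good} hold up to order $10$ with constants $O(\ep)$. By \eqref{sob1} and \eqref{res2}, we also have $|\theta|_7\lesssim\ep t^{-9/8}$ in $\mathcal C_1$ for $t\ge1$.

Put $V=\frac12(\p_r-\p_t)(ru)$. In $\mathcal C_1$, these bounds give $\p_r^n(V-r\p_ru)=O(\ep t^{-1/2})$ for $n\le2$. We insert them and \eqref{good} into the identity
\[
(\p_t^2-\p_r^2)(ru)=rF+r^{-1}\Delta_{\Sp}u .
\]
The result is
\[
\p_tV+\Big(1+\frac{\mathsf gV}{2r}\Big)\p_rV=-\frac{\mathsf fV^2}{2r}+\mathcal R,\qquad|\mathcal R|+|\p_r\mathcal R|\lesssim\ep t^{-9/8}.
\]
Follow the curve $r'=1+\mathsf gV/(2r)$ starting at $r(t_0)=t_0$. It stays in $\mathcal C_1$, because $|V|\lesssim\ep$. Set $z=-\mathsf fV/2$ if $\mathsf f(\omega)\ne0$, and $z=-\mathsf g\,\p_rV/2$ otherwise. In both cases,
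\[
z'=z^2/r+O(\ep t^{-9/8}),\qquad|z|\lesssim\ep .
\]

For the free wave, $V=\ep\chi'(r-t)$. Choose $\chi$ so that the corresponding value of $z$ on $r=t$ is $3\ep$. Then fix $t_0$ so large that the error term has integral at most $\ep$ over $[t_0,\infty)$. By the linear energy estimate, $u$ differs from the free wave by $O(\ep^2)$ in $C^2$ on $[0,t_0]$. So $z(t_0)\ge2\ep$ for small $\ep$.

It follows that $z\ge\ep$ on $[t_0,\infty)$, and then that $z(t)\ge\ep^2\int_{t_0}^tr^{-1}ds\to\infty$. This contradicts $|z|\lesssim\ep$. \qed

\subsection{Proof of Theorem \ref{sharp}(ii)}
Suppose that a global solution exists. It is nonnegative. As in \cite{Fu,W}, Jensen's inequality shows that $z(s)=(e^{(2t-s)\Delta}\theta(s))(0)$ satisfies $z'\ge z^p$ on $[0,2t)$. Hence $z(t)\lesssim t^{-1/(p-1)}$.

On the other hand, $\p_tu(s)$ is supported in $r\le s+C$, and $\|\p_tu(s)\|_2$ has a positive limit by \eqref{rad}. For large $t$, Duhamel's formula gives
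\[
z(t)\ge\int_0^{\sqrt t}\big(e^{(2t-s)\Delta}(\p_tu(s))^2\big)(0)\,ds\gtrsim t^{-3/2}\int_0^{\sqrt t}\|\p_tu(s)\|_2^2\,ds\ge c_u\,t^{-1}
\]
with $c_u>0$. Since $1/(p-1)>1$, the two bounds are incompatible. \qed

\appendix

\section{The local theory}

\begin{proposition}\label{local}
Assume (H1) and (H2). For Schwartz data with $\|w(0)\|_{W^{1,\infty}}$ small, there is a unique solution with $w\in C^\infty([0,T_*);H^\infty)$ for some $T_*>0$. It can be continued as long as $\|w\|_{W^{1,\infty}}$ stays small and $\|y\|_{H^6}$ stays bounded. For every $a$, the functions $Z^aw$ and $\jp r\p Z^au$ belong to $C([0,T_*);L^2)$.
\end{proposition}
\begin{proof}
We use the usual iteration for hyperbolic--parabolic systems \cite{Kaw} and indicate the changes. Freeze $w$ in the coefficients, and consider
\[
\p_t\vartheta+L\vartheta-M\p_j(A^{jk}\p_k\vartheta)=R_2,\qquad\Box\phi-g^{\alpha\beta}\p_\alpha\p_\beta\phi-h^\alpha\p_\alpha\vartheta=R_1 .
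\]
The first equation is strongly parabolic because $A$ is small. Once it is solved, the second is a linear symmetric wave system.

Let $s\ge6$, and let $w$ and $\p_tw$ be bounded in $H^s$ and $H^{s-2}$. Apply $\nabla^n$ with $n\le s$, and use the unknown $\p_t\nabla^n\phi-\mathsf m^{-1}h^0\nabla^n\vartheta$ as in Proposition \ref{top}. The commutators require $\p_t\vartheta$ and $\p_t^2\phi$ only in $L^2_tH^{s-1}$, where the equations control them. On a short time interval we obtain
\[
\|(\p\phi,\vartheta)\|_{L_t^\infty H^s}+\|\nabla\vartheta\|_{L_t^2H^s}\lesssim\|(\p\phi,\vartheta)(0)\|_{H^s}+\|R_1\|_{L_t^1H^s}+\|R_2\|_{L_t^2H^{s-1}} .
\]
The same estimate holds with $0$ in place of $s$. For $R_1=f(w)$ and $R_2=Mq(w,\nabla y)$, the last two norms carry a positive power of the length of the interval. So the iterates are bounded in $H^s$ and contract in $L^2$. This gives existence and uniqueness. Higher regularity, the continuation criterion and smooth dependence on parameters follow from the same estimate by differentiation.

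For $\lambda$ near $1$ and a rotation $O$, the pair $(\lambda^{-1}u,\theta)(\lambda t,\lambda Ox)$ solves a system of the same type. Its coefficients, and its data in $H^\infty$, depend smoothly on $(\lambda,O)$. Differentiating in these parameters gives $Z^aw\in C_tL^2$. Then \eqref{sob1} gives $\jp rZ^aF\in C_tL^2$, since $F$ is quadratic. The equation now shows that $\jp r\p Z^au(0)\in L^2$, and the weighted energy estimate for $\Box_I$ gives the last claim.
\end{proof}

\section{Reducing the system \eqref{EL} to \eqref{sys}}\label{appEL}

Let $u\in\R^2$ be normal coordinates of $d$ at $d_*$, and put $\theta=(v,\vartheta-\vartheta_*)$. A star denotes evaluation at the constant state.

\emph{Step 1: The director.} With the Christoffel symbols $\Gamma^I_{JJ'}$ of the sphere, the equation is
\[
\ddot u^I-\dv(\mu\nabla u^I)=-\Gamma^I_{JJ'}(u)\big(\dot u^J\dot u^{J'}-\mu\nabla u^J\cdot\nabla u^{J'}\big),
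\]
where
\[
\ddot u=\p_t^2u+2v^j\p_j\p_tu+v^jv^k\p_j\p_ku+(\p_tv+v\cdot\nabla v)\cdot\nabla u .
\]
This has the form \eqref{sys} with $c_I^2=\mu_*$, and each $g^{\alpha\beta}$ is a multiple of the identity. Since $\Gamma^I_{JJ'}(0)=0$, we have $\mathcal N^I=0$, so (H3) holds.

\emph{Step 2: The temperature.} Put $\mathsf c=\vartheta(\eta_0'-\frac12\mu''|\nabla d|^2)$, which is positive near the constant state. The third equation of \eqref{EL} becomes
\[
\dot\vartheta=\dv(\mathsf c^{-1}\kappa\nabla\vartheta)-\nabla(\mathsf c^{-1})\cdot\kappa\nabla\vartheta+\mathsf c^{-1}\Big(\Sigma:\nabla v+\tfrac12\vartheta\mu'\,(\p_t+v\cdot\nabla)|\nabla d|^2\Big).
\]
The transport term and all terms on the right after the first are quadratic functions of $(w,\nabla y)$.

\emph{Step 3: The velocity.} Let $\mathbb P$ be the Leray projection and $L_*v=-\dv\Sigma_*[\nabla v]$. Take
\[
L=\operatorname{diag}\big(\mathbb PL_*\mathbb P-(1-\mathbb P)\Delta,\ -\mathsf c_*^{-1}\dv\kappa_*\nabla\big),\qquad M=\operatorname{diag}(\mathbb P,1).
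\]
The assumptions of Corollary \ref{cor} give (H1). The differences $\Sigma-\Sigma_*$ and $\mathsf c^{-1}\kappa-\mathsf c_*^{-1}\kappa_*$ define $A$. The terms $v\cdot\nabla v$ and $\dv(\mu\nabla d\odot\nabla d)$ are quadratic, so (H2) holds. Finally, $(1-\mathbb P)v$ solves the heat equation with zero data, so $\dv v=0$ is preserved. Theorem \ref{main} now gives Corollary \ref{cor}. \qed

\end{document}
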